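\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\operatorname{Diff}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Continuity of actions on Banach manifolds]{Continuity of discrete actions of diffeomorphism groups on infinite dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hurtado proved that every homomorphism between groups of compactly supported $C^\infty$ diffeomorphisms of finite dimensional manifolds is weakly continuous. We remove the assumption that the target is finite dimensional: every action of $\D_c(M)$ by $C^1$ diffeomorphisms on a second countable manifold modelled on a reflexive Banach space is weakly continuous. The same holds for affine actions on Banach spaces with separable dual, and for isometric actions on complete separable CAT(0) spaces and on separable $L^1$ spaces.
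\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M$ be a smooth manifold without boundary, of dimension $m\geq1$. Let $\D^r_c(M)$ be the group of $C^r$ diffeomorphisms of $M$ that can be joined to the identity by a compactly supported isotopy. Throughout the paper,
\[ r\in\{1,2,\dots,\infty\},\qquad r\neq m+1 .\]
In this range the group is perfect, by theorems of Mather and Thurston \cite{Mat,Th}. This is the only reason for the restriction on $r$.

The algebraic structure of these groups carries much topological information. Filipkiewicz \cite{Fi} showed that it determines $M$. Hurtado \cite[Theorem 1.2]{Hu} showed that, for a finite dimensional manifold $N$, every homomorphism $\D^\infty_c(M)\to\D^\infty_c(N)$ is continuous on the diffeomorphisms supported in any given compact set.

Many of the manifolds on which $\D^\infty_c(M)$ acts are infinite dimensional. Here are some examples, for $M$ closed.

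\begin{enumerate}
\item \textbf{Mapping spaces:} the Hilbert manifold of $H^1$ loops in $M$, and the manifolds of Sobolev maps from $M$ to another closed manifold.
\item \textbf{Geometric structures:} the manifolds of Riemannian metrics, volume forms or connections of a sufficiently high Sobolev class.
\item \textbf{Representations:} spaces of $L^p$ tensor fields, $1<p<\infty$, and their projective spaces.
\end{enumerate}

Our purpose is to extend Hurtado's theorem to targets of this kind. In infinite dimensions it is natural to ask for continuity of the action map.

\begin{definition}
For a compact set $K\subseteq M$, let $\D^r_K(M)$ be the group of elements of $\D^r_c(M)$ supported in $K$, with the $C^r$ topology. An action of $\D^r_c(M)$ on a topological space $N$ is \emph{weakly continuous} if the map $\D^r_K(M)\times N\to N$ is continuous for every $K$.
\end{definition}

The following is our main result.

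\begin{theorem}\label{A}
Let $N$ be a second countable $C^1$ manifold modelled on a reflexive Banach space, for example a separable Hilbert space. Then every action of the discrete group $\D^r_c(M)$ on $N$ by $C^1$ diffeomorphisms is weakly continuous.
\end{theorem}

No bound on derivatives, no condition on supports and no invariant metric is assumed. If $N$ is finite dimensional and $\Phi:\D^\infty_c(M)\to\D^\infty(N)$ is a homomorphism, Theorem \ref{A} shows that the restriction of $\Phi$ to $\D^\infty_K(M)$ has closed graph. By the closed graph theorem for Polish groups, this restriction is continuous in the weak $C^\infty$ topology. So Theorem \ref{A} contains Hurtado's theorem.

For affine and for isometric actions we can go beyond reflexive spaces.

\begin{theorem}\label{B}
Let $X$ be a Banach space with separable dual, for example $c_0$. Then every action of $\D^r_c(M)$ on $X$ by affine homeomorphisms is weakly continuous.
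\end{theorem}

\begin{theorem}\label{C}
Let $Z$ be a complete separable metric space. Suppose there is a constant $D$ such that, for all $q\in Z$ and $\gamma\geq 0$, every group of isometries moving $q$ by at most $\gamma$ fixes a point within $D\gamma$ of $q$. Then every isometric action of $\D^r_c(M)$ on $Z$ is weakly continuous.

In particular this holds for complete separable CAT(0) spaces, separable $L^1$ spaces and separable preduals of von Neumann algebras.
\end{theorem}

These results should be compared with the theorem of Mann \cite{Man}, following Rosendal \cite{Ro}, that every homomorphism from the homeomorphism group of a compact manifold to a separable group is continuous. For diffeomorphism groups, Chen and Mann \cite{CM2} proved that there are no proper subgroups of countable index and classified the discrete actions on $1$-manifolds. They also described the orbits of continuous actions on finite dimensional manifolds \cite{CM1}. We do not decide whether $\D^\infty_c(M)$ satisfies the full analogue of Mann's theorem; see Section \ref{remarks}.

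\subsection{Ingredients and main idea of the proof}

The proof in \cite{Hu} uses a theorem of Militon \cite{Mi} to bound derivatives, the Arzel\`a--Ascoli theorem to turn a discontinuity into an isometry of $N$, and induction on $\dim N$. In infinite dimensions there is neither compactness nor a dimension to induct on, so we argue differently.

Cut a cube of $M$ into many thin parallel slabs, and consider the \emph{diagonal subgroup} $\Delta$ of diffeomorphisms that do the same thing in every slab. The proof combines three facts.

\begin{enumerate}
\item For suitable slabs, $\Delta$ acts almost continuously at some point of the orbit under study.
\item Near a point where a subgroup acts almost continuously, there is a point where it acts exactly continuously.
\item If $\Delta$ acts exactly continuously at a point, so does the group of \emph{all} diffeomorphisms supported in the slabs.
\end{enumerate}

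The geometry of the target enters through (2). For manifolds we obtain it by iterating an approximate form of the Ryll-Nardzewski fixed point theorem.

Several tools are adapted from earlier work. Diagonal arguments over disjoint balls are used in \cite{Ro,Man,CM2}. The encoding of a sequence of commutators in finitely many diffeomorphisms comes from Calegari--Freedman \cite{CF}, Avila \cite{Av} and Militon \cite{Mi}. Other sources are credited where they are used.

\subsection{Outline}

In Section \ref{main} we prove Lemma \ref{core}, which reduces continuity to (2). In Section \ref{tools} we bound derivatives locally and prove the approximate fixed point theorem. Theorem \ref{A} is proved in Section \ref{proofA}, and Theorems \ref{B} and \ref{C} in Section \ref{proofBC}. Section \ref{remarks} discusses the limits of the results.

\section{Main technique}\label{main}

\subsection{Notation}

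The groups $\D^r_K(M)$ are Polish. We use the fact that analytic sets have the Baire property, and Pettis' theorem: if a subset $R$ of a Polish group is nonmeager and has the Baire property, then $R^{-1}R$ is a neighborhood of the identity. See \cite{Ke} for both. We write $[a,b]=a^{-1}b^{-1}ab$ and ${}^gf=gfg^{-1}$.

Let $G=\D^r_{[-3,3]^m}(\R^m)$, and let $G_Q$ be the subgroup of elements supported in a compact set $Q$. A \emph{box} is a product of nondegenerate compact intervals. For a compact set $A\subset\R$ put
\[ G(A)=G_{A\times[-1,1]^{m-1}},\qquad A^\delta=A+[-\delta,\delta]. \]
Let $\tau_t\in G$ be the flow of a smooth vector field that is supported in $[-3,3]^m$ and equals $\partial/\partial x_1$ on $[-2,2]^m$.

We recall how to fragment. Suppose the interiors of $A_1,\dots,A_k$ cover $A$. Take smooth functions $\lambda_i$ supported in $A_i$ whose sum is $1$ on $A$. For $f\in G(A)$ near $\Id$, put
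\[ F_i=\Id+(\lambda_1+\dots+\lambda_i)(x_1)\,(f-\Id),\qquad f_i=F_{i-1}^{-1}F_i. \]
Then $f=f_1\cdots f_k$, where $f_i\in G(A_i)$ and $f_i\to\Id$ as $f\to\Id$.

\begin{definition}
Let $G$ act, as a discrete group, on a separable pseudometric space $(Z,d)$. The \emph{oscillation} of a subgroup $P\leq G$ at $y\in Z$ is
\[ \omega(P,y)=\inf_W\ \sup_{f\in P\cap W}d(fy,y)\in[0,\infty], \]
where $W$ runs over the neighborhoods of $\Id$.

Let $Y\subseteq Z$, let $V$ be a symmetric open neighborhood of $\Id$ in $G$, and let $C\geq1$. The action is \emph{$(V,C)$-Lipschitz on $Y$} if every element of $V$ is $C$-Lipschitz on the set $VY$.
\end{definition}

The goal of this section is the following lemma.

\begin{lemma}\label{core}
Suppose the action is $(V,C)$-Lipschitz on $Y$, and let $p$ be a point with $Vp\subseteq Y$. Suppose there is $D\geq1$ such that:
\begin{itemize}
\item[$(*)$] for every $q\in Vp$ and every closed subgroup $P\leq G$ with $\omega(P,q)<\infty$, there is $w\in Y$ with $\omega(P,w)=0$ and $d(w,q)\leq D\,\omega(P,q)$.
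\end{itemize}
Then $\omega(G([-1,1]),p)=0$.
\end{lemma}

\subsection{Commutators}

This subsection concerns only the group $G$. Our first lemma says that, at the cost of one commutator, a diffeomorphism can be pushed to the end of a box. It is a truncated form of a conjugacy used by Mather \cite{Mat}.

\begin{lemma}\label{push}
Let $Q=[\alpha,\beta]\times Q_0$ be a box in $(-2,2)^m$, and let $t>0$ satisfy $3t<\beta-\alpha$ and $\alpha-t>-2$. Every $f\in G_Q$ close enough to $\Id$ can be written as
\[ f=[\tau_t,a]\,e,\qquad a\in G_Q,\quad e\in G_{[\beta-3t,\beta]\times Q_0}, \]
in such a way that $a,e\to\Id$ as $f\to\Id$.
\end{lemma}

\begin{proof}
Let $T$ be the translation of $\R^m$ by $t$ in the first coordinate, and put
\[ h_j=T^j(Tf)^{-j}={}^{T^j}(f^{-1})\cdots{}^{T}(f^{-1}). \]
Then $h_jTf=Th_{j-1}$. Fix $k$ with $\alpha+kt>\beta+t$. If $f$ is close to $\Id$, then $h_k=h_{k-1}$ on $\{x_1\leq\beta\}$, so $h_kTf=Th_k$ there.

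Choose a smooth function $\lambda$ equal to $1$ on $(-\infty,\beta-t]$ and to $0$ on $[\beta,\infty)$. Put $a=\Id+\lambda(x_1)(h_k-\Id)$. For $f$ close to $\Id$ we have $a\in G_Q$, and $aTf=Ta$ on $\{x_1\leq\beta-3t\}$. So $[T,a]$ agrees with $f$ on this half space, and it is supported in $[\alpha-t,\beta]\times Q_0$. Since $T^{-1}=\tau_{-t}$ on $Q$, we have $[T,a]=[\tau_t,a]$. Take $e=[\tau_t,a]^{-1}f$.
\end{proof}

For $r=\infty$ the next statement is known \cite{HRT,Mi,EM}. We deduce it from perfectness, so that it is available for all our values of $r$.

\begin{lemma}\label{perfect}
There is an integer $\kappa=\kappa(m,r)$ with the following property. Let $Q'\subset\inte Q$ be boxes in $[-3,3]^m$, and let $U$ be a neighborhood of $\Id$ in $G_Q$. Then every element of $G_{Q'}$ close enough to $\Id$ is a product of $\kappa$ commutators of elements of $U$.
\end{lemma}

\begin{proof}
Any two such pairs of boxes differ by a smooth diffeomorphism of $\R^m$. So we may take $Q'=[-1,1]^m$ and $Q=[-3,3]^m$, and we may take $U$ open.

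For $k\geq1$ and a cube $L=[-l,l]^m$ with $l\in(1,2)$ rational, define
\[ \Pi:G_L^{2k}\to G,\qquad \Pi(g_1,\dots,g_{2k})=[g_1,g_2]\cdots[g_{2k-1},g_{2k}]. \]
Since $\D^r_c((-2,2)^m)$ is perfect, the images of these countably many maps cover a neighborhood of $\Id$ in $G_{Q'}$. Fix $k$ and $L$ for which the image has nonmeager intersection with $G_{Q'}$. By second countability there is $\mathbf g\in G_L^{2k}$ such that $\Pi(O)\cap G_{Q'}$ is nonmeager in $G_{Q'}$ for every open $O\ni\mathbf g$. These choices do not depend on $U$. By Pettis' theorem, each set $\Pi(O)^{-1}\Pi(O)$ contains a neighborhood of $\Id$ in $G_{Q'}$.

It is now enough to write $\Pi(\mathbf g)^{-1}\Pi(\mathbf g\mathbf a)$ as a product of $9k$ commutators of elements of $U$, for all $\mathbf a\in G_L^{2k}$ near the identity. This gives $\kappa=18k$.

Expanding the words, we find
\[ \Pi(\mathbf g)^{-1}\Pi(\mathbf g\mathbf a)={}^{c_1}f_1\cdots{}^{c_{4k}}f_{4k}. \]
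Here the $c_j\in G_L$ depend only on $\mathbf g$, and $f_1,\dots,f_{4k}$ are the successive letters $a_i^{\pm1}$ of $\Pi(\mathbf a)$. Fix $\beta\in(l,2)$. Fix $t>0$ so small that $\beta-3t>l$ and that $\tau_t$ and all the ${}^{c_j}\tau_t$ lie in $U$. Lemma \ref{push}, applied in $[-l,\beta]\times[-l,l]^{m-1}$, gives $f_j=[\tau_t,b_j]e_j$. The element $e_j$ commutes with $c_j$, so
\[ {}^{c_j}f_j=[{}^{c_j}\tau_t,{}^{c_j}b_j]\,[b_j,\tau_t]\,f_j. \]
Multiply these equations and move the $f_j$ to the right. We obtain $8k$ commutators followed by $\Pi(\mathbf a)$. As $\mathbf a$ tends to the identity, each entry of these $9k$ commutators tends to $\Id$, to $\tau_t$ or to some ${}^{c_j}\tau_t$. So eventually all the entries lie in $U$.
\end{proof}

The following lemma takes the place of Militon's theorem. Put $\ell=12\kappa$.

\begin{lemma}\label{word}
Let $R_i,R_i'\subseteq G$, $i\geq1$, be sets such that the products $R_i\times R_i'$ cover a neighborhood of $(\Id,\Id)$. Let $s\in[-1,1]$, and let $t_i>0$ satisfy $t_1\leq1/10$ and $t_{i+1}\leq t_i/10$. Then there is an $i$ such that every element of $G(\{s\}^{t_i/20})$ close enough to $\Id$ is a product of $\ell$ elements of
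\[ R_i^{-1}R_i\ \cup\ R_i'^{-1}R_i'\ \cup\ \{\tau_{t_i},\tau_{-t_i}\}. \]
\end{lemma}

\begin{proof}
Let $Q_i=\{s\}^{t_i/10}\times[-3/2,3/2]^{m-1}$. The boxes $\tau_{2t_i}Q_i$ are pairwise disjoint, and so are the boxes $\tau_{t_i}Q_i$. Choose neighborhoods $U_i$ of $\Id$ in $G_{Q_i}$ so small that, for every sequence $(a_i,b_i)\in U_i\times U_i$, the products
\[ \mathbf a=\prod_i{}^{\tau_{2t_i}}a_i,\qquad \mathbf b=\prod_i{}^{\tau_{t_i}}b_i \]
converge in $G$, and $(\mathbf a,\mathbf b)$ lies in the covered neighborhood.

There is an $i$ such that every element of $U_i\times U_i$ is the $i$-th term of a sequence with $(\mathbf a,\mathbf b)\in R_i\times R_i'$. Otherwise we could choose a counterexample for each $i$, and the sequence of these counterexamples would give a pair lying in no $R_i\times R_i'$.

Fix this $i$, write $\tau=\tau_{t_i}$, and let $a,b\in U_i$. Apply the previous paragraph to $(\Id,\Id)$ and to $(a,b)$, and take quotients. We get $\tilde a\in R_i^{-1}R_i$ and $\tilde b\in R_i'^{-1}R_i'$, which are products of the above shape with $i$-th terms $a$ and $b$.

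If $k\neq i$, the first coordinate on $\tau_{t_i+t_k}Q_k$ lies in $s+[0.9t_j,1.2t_j]$, where $j=\min(i,k)$. This interval misses every interval $s+[1.9t_n,2.1t_n]$. Hence the boxes carrying $\tilde a$ meet those carrying $\tau\tilde b\tau^{-1}$ only in the common box $\tau^2Q_i$. Therefore
\[ [a,b]=\tau^{-2}\,[\tilde a,\tau\tilde b\tau^{-1}]\,\tau^2, \]
a word of length $12$. Lemma \ref{perfect} finishes the proof.
\end{proof}

\subsection{Oscillation on thin slabs}

For the rest of this section, the action is $(V,C)$-Lipschitz on $Y$. Let $y,y'\in Y$. The following inequalities are immediate from the definitions. For $f,g\in V$,
\begin{equation}\label{e1}
d(f^{-1}gy,y)\leq C\,d(gy,fy).
\end{equation}
If all the $f_i$ and all the partial products $f_1\cdots f_i$ lie in $V$, then
\begin{equation}\label{e2}
d(f_1\cdots f_ky,y)\leq d(f_1y,y)+C\sum_{i\geq2}d(f_iy,y).
\end{equation}
For $k=2$ this only needs $f_1,f_2\in V$. For every subgroup $P$,
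\begin{equation}\label{e3}
\omega(P,y)\leq\omega(P,y')+2C\,d(y,y').
\end{equation}
Finally, if $u\in V$ and $uy\in Y$, then
\begin{equation}\label{e4}
C^{-1}\omega(P,uy)\leq\omega(u^{-1}Pu,y)\leq C\,\omega(P,uy).
\end{equation}

\begin{lemma}\label{dense}
Let $P$ be a Polish group acting on $Z$ through a continuous homomorphism $P\to G$. Let $y_1,\dots,y_n\in Y$ and $\eta>0$. Then the elements of $P$ moving every $y_j$ by less than $\eta$ are dense in some neighborhood of the identity of $P$.
\end{lemma}

\begin{proof}
By separability, the preimage of $V$ is a countable union of sets $R$ such that every $Ry_j$ has diameter less than $\eta/C$. By Baire's theorem one such $R$ is somewhere dense. Then $R^{-1}R$ is dense near the identity, and \eqref{e1} applies to its elements.
\end{proof}

In particular, every flow in $G$ has arbitrarily small positive times at which it moves $y_1,\dots,y_n$ by less than $\eta$.

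\begin{lemma}\label{thin}
For $y\in Y$ and a finite set $F\subset[-1,1]$, we have $\omega(G(F^\delta),y)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
By \eqref{e2} we may assume $F=\{s\}$. Let $\eta>0$, and choose a symmetric neighborhood $V_1$ of $\Id$ with $V_1^{2\ell}\subseteq V$. Write $V_1$ as a countable union of sets $R$ with $\operatorname{diam}(Ry)<\eta$, and enumerate the pairs of these sets as $(R_i,R_i')$. By Lemma \ref{dense} we can choose the $t_i$ of Lemma \ref{word} so that $\tau_{t_i}\in V_1$ and $d(\tau_{t_i}y,y)<\eta$. By \eqref{e1}, every letter occurring in Lemma \ref{word} moves $y$ by at most $C\eta$. So \eqref{e2} gives $\omega(G(\{s\}^{t_i/20}),y)\leq\ell C^2\eta$ for some $i$.
\end{proof}

\subsection{Diagonal subgroups}

A \emph{pattern} is a pair $(J,S)$, where $J$ is a nondegenerate compact interval, $S\subset\R$ is a finite set containing $0$, and the intervals $J+s$, $s\in S$, are disjoint subsets of $[-1,1]$. Their union is denoted by $A=J+S$. For small $\delta>0$ the formula
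\[ \Delta(f)=\prod_{s\in S}{}^{\tau_s}f \]
defines a continuous homomorphism on $G(J^\delta)$. It satisfies $\Delta([\tau_t,a])=[\tau_t,\Delta(a)]$ for $a\in G(J)$ and $0<t\leq\delta$. The \emph{diagonal subgroup} $\Delta$ of the pattern is the image of $G(J)$. It is a closed subgroup of $G(A)$, topologically isomorphic to $G(J)$.

\begin{lemma}\label{diag}
If $w\in Y$ and $\omega(\Delta,w)=0$, then $\omega(G(A),w)=0$.
\end{lemma}

\begin{proof}
By \eqref{e2} it suffices to show that $\omega(G(I),w)=0$ for each component $I=[\alpha,\beta]$ of $A$. Let $\phi_t\in G$ be the flow of a smooth vector field that equals $\partial/\partial x_1$ near $I\times[-1,1]^{m-1}$ and vanishes on $(A\setminus I)\times[-1,1]^{m-1}$.

Fix a small $t>0$. For $f\in G(I)$ near $\Id$, write $f=[\tau_t,a]e$ as in Lemma \ref{push}. Let $\hat a\in\Delta$ be the element that agrees with $a$ over $I$. The other factors of $\hat a$ commute with $a$ and with $\phi_t$. Hence
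\[ f=[\phi_t,a]\,e=[\phi_t,\hat a]\,e. \]
Let $f\to\Id$. By hypothesis $d(\hat a^{\pm1}w,w)\to0$, so \eqref{e1} and \eqref{e2} give
\[ \omega(G(I),w)\leq 2C^2d(\phi_tw,w)+C\,\omega(G(\{\beta\}^{3t}),w). \]
By Lemmas \ref{dense} and \ref{thin}, the right side is arbitrarily small for suitable $t$.
\end{proof}

\subsection{Proof of Lemma \ref{core}}

Suppose that $\omega(G([-1,1]),p)>c>0$. We will find times $t_n$ such that $\tau_{t_n}$ tends to the identity at every point of $Y$, together with a point of $Y$ at which it does not.

For $u\in V$ write $\nu_u(A)=\omega(u^{-1}G(A)u,p)$, and put $c_1=c/(2DC^2)$. For every pattern,
\begin{equation}\label{e5}
\nu_u(A)>c\quad\Longrightarrow\quad\omega(\Delta,up)>c_1 .
\end{equation}
Indeed, suppose $\omega(\Delta,up)\leq c_1$. By $(*)$ and Lemma \ref{diag}, there is $w\in Y$ with $d(w,up)\leq Dc_1$ and $\omega(G(A),w)=0$. Then \eqref{e3} and \eqref{e4} give $\nu_u(A)\leq2C^2Dc_1=c$.

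Fix a dense sequence $(y_j)$ in $Y$ and a complete metric on $G$. We will construct patterns $(J_n,S_n)$, with unions $A_n$ and diagonal subgroups $\Delta_1\supseteq\Delta_2\supseteq\cdots$. We also construct elements $a_n\in\Delta_n$, times $t_n>0$ and closed neighborhoods $W_n$ of $\Id$. Writing $u_n=a_{n-1}\cdots a_1$ and $q_n=u_np$, we require:

\begin{enumerate}
\item[(a)] $u_n\in V$ and $\nu_{u_n}(A_n)>c$.
\item[(b)] $\tau_{t_n}\in V$, and $d(\tau_{t_n}y_j,y_j)<1/n$ for $j\leq n$.
\item[(c)] $u_{n+1}$ is within $2^{-n}$ of $u_n$, and $u_{n+1}u_{j+1}^{-1}\in\inte W_j$ for $j<n$.
\item[(d)] For every $g\in\Delta_{n+1}\cap W_n$, we have $gu_{n+1}\in V$ and
\[ d(\tau_{t_n}gq_{n+1},gq_{n+1})\geq c_1/(2C). \]
\end{enumerate}

This will finish the proof. By (c), the $u_n$ converge to some $u$, and $uu_{n+1}^{-1}\in\Delta_{n+1}\cap W_n$ for every $n$. By (d), $up\in Y$ and $d(\tau_{t_n}up,up)\geq c_1/(2C)$ for every $n$. But (b) and the Lipschitz bound give $d(\tau_{t_n}y,y)\to0$ for all $y\in Y$, a contradiction.

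Start with $J_1=[-1,1]$, $S_1=\{0\}$ and $u_1=\Id$. Suppose that $J_n=[\alpha,\beta]$, $S_n$ and $u_n$ have been constructed.

\medskip
\textbf{Choice of $t_n$.} Take $\eta>0$ with $4C\eta\leq c_1$ and $\nu_{u_n}(A_n)>c+2C^2\eta$. Let $E=\partial A_n$, a finite set. By Lemma \ref{thin} there are $\delta>0$ and an open neighborhood $U\subseteq V$ of $\Id$ such that
\begin{equation}\label{e6}
d(eq_n,q_n)<\eta\qquad\text{for all } e\in G(E^{2\delta})\cap U.
\end{equation}
We may assume that $\delta<\min(\beta-\alpha,1/2)$ and that the intervals $J_n^\delta+s$, $s\in S_n$, are disjoint. By Lemma \ref{dense}, choose $t=t_n<\delta/3$ so that (b) holds and $\tau=\tau_t$ moves $q_n$ by less than $\eta$.

\medskip
\textbf{Choice of $a_n$.} By (a) and \eqref{e5}, there are elements $f\in\Delta_n$ arbitrarily close to $\Id$ with $d(fq_n,q_n)>c_1$. Applying Lemma \ref{push} in $G(J_n)$, and then the diagonal homomorphism, we write
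\[ f=[\tau,a_n]\,e_n,\qquad a_n\in\Delta_n,\quad e_n\in G(E^\delta). \]
Take $f$ so close to $\Id$ that (c) holds, that $e_n\in U$, and that the elements
\[ u_{n+1},\quad a_n,\quad \tau a_n,\quad a_n\tau,\quad[\tau,a_n] \]
lie in $V$. We also require that $a_n$ move each point of $\R^m$ by less than $\delta$. Since $a_n$ preserves $\R\times[-1,1]^{m-1}$, this gives
\begin{equation}\label{e7}
a_n^{-1}G(E^\delta)a_n\subseteq G(E^{2\delta}).
\end{equation}

\medskip
\textbf{The next pattern.} Let $k=\lfloor(\beta-\alpha)/t\rfloor$ and $F=\alpha+S_n+\{0,t,\dots,kt\}$. By Lemma \ref{thin} and \eqref{e4}, there is $\sigma\in(0,t/2)$ with $\nu_{u_{n+1}}(F^{2\sigma})<\eta$. Put
\[ J_{n+1}=[\alpha+\sigma,\alpha+t-\sigma],\qquad S_{n+1}=S_n+\{0,t,\dots,(k-1)t\}. \]
Then $\Delta_{n+1}\subseteq\Delta_n$, and the interiors of $A_{n+1}$, $F^{2\sigma}$ and $E^\delta$ cover $A_n$.

Since $a_n\in G(A_n)$, we have $\nu_{u_{n+1}}(A_n)=\nu_{u_n}(A_n)$. By \eqref{e7}, \eqref{e4} and \eqref{e6}, we have $\nu_{u_{n+1}}(E^\delta)\leq\nu_{u_n}(E^{2\delta})\leq C\eta$. Fragmentation and \eqref{e2} now give
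\[ \nu_{u_n}(A_n)\leq\nu_{u_{n+1}}(A_{n+1})+C\eta+C^2\eta. \]
This proves (a) for $n+1$.

\medskip
\textbf{Choice of $W_n$.} An element of $\Delta_{n+1}$ has the form $g=\Delta_n(g_0\cdots g_{k-1})$, where $g_0\in G(J_{n+1})$ and $g_j={}^{\tau^j}g_0$. In its commutator with $\tau$, only the two ends survive:
\[ [\tau,g]=\Delta_n(g_{-1}^{-1}g_{k-1})\in G(E^\delta). \]
Put $b=ga_n$. Since $[\tau,b]=[\tau,a_n]\,a_n^{-1}[\tau,g]a_n$, we obtain from \eqref{e7} that
\[ f=[\tau,b]\,e',\qquad e'=a_n^{-1}[\tau,g]^{-1}a_ne_n\in G(E^{2\delta}). \]
Choose $W_n$ so small that, for $g\in\Delta_{n+1}\cap W_n$, we have $e'\in U$ and
\[ gu_{n+1},\ b,\ \tau b,\ b\tau,\ [\tau,b]\in V. \]
The map $(b\tau)^{-1}$ sends $\tau bq_n$ to $[\tau,b]q_n$, and $bq_n$ to $\tau^{-1}q_n$. So \eqref{e2}, \eqref{e6} and \eqref{e1} give
\begin{align*}
c_1<d(fq_n,q_n)&\leq d([\tau,b]q_n,q_n)+C\eta\\
&\leq C\,d(\tau bq_n,bq_n)+d(\tau^{-1}q_n,q_n)+C\eta\\
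&\leq C\,d(\tau bq_n,bq_n)+2C\eta .
\end{align*}
As $bq_n=gq_{n+1}$ and $2C\eta\leq c_1/2$, this proves (d). \qed

\section{Derivatives and fixed points}\label{tools}

We need two further tools to apply Lemma \ref{core} to a manifold. The first provides the Lipschitz bound, and the second will provide $(*)$.

\subsection{Local bounds for derivatives}

Let $N$ be a second countable $C^1$ manifold modelled on an arbitrary Banach space $X$, which is then separable. Let $p\in N$, and fix a chart in which $p=0$. We write $B(y,\rho)$ for closed balls, and $B_\rho=B(0,\rho)$.

A diffeomorphism $g$ of $N$ is \emph{$(C,\epsilon,\rho)$-controlled} if $B_\rho$ and its image lie in the chart and, for all $y,y'\in B_\rho$,
\[ \|g(0)\|\leq\epsilon\rho,\qquad\|Dg(y)\|\leq C,\qquad\|Dg(y)-Dg(y')\|\leq\epsilon. \]
We always take $C\geq1$. Such a map sends $B_R$ into $B_{2CR}$ whenever $\epsilon\rho\leq R\leq\rho$. So if $\epsilon\leq(2C)^{-\ell}$, the chain rule shows that a product of $\ell$ such maps is
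\begin{equation}\label{e8}
\bigl(C^\ell,\ (2C)^{2\ell}\epsilon,\ (2C)^{-\ell}\rho\bigr)\text{-controlled}.
\end{equation}

\begin{lemma}\label{control}
Let $G$ act on $N$ by $C^1$ diffeomorphisms. There are $C\geq1$ and $\delta,\rho>0$ such that every element of $G([-\delta,\delta])$ close enough to $\Id$ is $(C,\frac1{100C^3},\rho)$-controlled.
\end{lemma}

\begin{proof}
Fix a countable atlas. For each $g\in G$ choose a chart containing $gp$, and an integer $c(g)$ larger than the norms of $Dg(p)$ and its inverse in that chart. For an integer $c\geq1$, put $\epsilon_c=(2c^2)^{-2\ell}/(100c^{6\ell})$.

Suppose $c(g)\leq c$. There is a rational $\lambda>0$ such that, in the chosen charts, $g$ is defined on $B_\lambda$, $g^{-1}$ is defined on $B(gp,\lambda)$, and on these balls their derivatives have norm at most $c$ and vary by at most $\epsilon_c/(2c)$. Sorting by the chart and by $\lambda$, we divide $\{g:c(g)\leq c\}$ into countably many sets, which we call \emph{$c$-classes}.

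Let $g,g'$ be in the same $c$-class, let $\rho\leq\lambda/(2c)$, and suppose that $\|gp-g'p\|\leq\epsilon_c\rho/c$. Then $g'(B_\rho)\subseteq B(gp,\lambda)$, and the chain rule shows that $g^{-1}g'$ is $(c^2,\epsilon_c,\rho)$-controlled. As $X$ is separable, we conclude:
\begin{itemize}
\item[(i)] Given a $c$-class, for every sufficiently small $\rho$ it is a countable union of sets $R$ such that all elements of $R^{-1}R$ are $(c^2,\epsilon_c,\rho)$-controlled.
\end{itemize}

Choose $c_0$ such that $c(\tau_t)\leq c_0$ for uncountably many $t$. For $c\geq c_0$, some $c$-class contains $\tau_t$ for uncountably many $t$, and then so does one of the sets $R$ in (i). An uncountable set of real numbers has arbitrarily small positive differences. Hence:
\begin{itemize}
\item[(ii)] Given $c\geq c_0$, for every sufficiently small $\rho$ there are arbitrarily small $t>0$ such that $\tau_{\pm t}$ are $(c^2,\epsilon_c,\rho)$-controlled.
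\end{itemize}

For each $c\geq c_0$ and each pair of $c$-classes, choose one $\rho$ that works in (ii), and in (i) for both classes. We obtain a covering of $G\times G$ by countably many sets $R_i\times R_i'$, with parameters $c_i,\rho_i$, such that all elements of $R_i^{-1}R_i$ and $R_i'^{-1}R_i'$ are $(c_i^2,\epsilon_{c_i},\rho_i)$-controlled. By (ii) we can choose the $t_i$ of Lemma \ref{word} so that $\tau_{\pm t_i}$ are controlled with the same parameters. Lemma \ref{word} with $s=0$, together with \eqref{e8}, gives the result with $C=c_i^{2\ell}$.
\end{proof}

\subsection{An approximate fixed point theorem}

Controlled maps are only approximately affine, and need not be continuous in the weak topology of $X$. So we need a form of the Ryll-Nardzewski theorem that tolerates errors. The use of a minimal set and Baire's theorem follows the known proofs of that theorem; see \cite{GM}. The matching argument is the one used to construct Haar measure in \cite[Chapter 1]{MS}.

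\begin{lemma}\label{RN}
Let $X$ be a separable reflexive Banach space, let $\Omega\subset X$ be nonempty and bounded, and let $\mathcal S$ be a semigroup of maps $\Omega\to\Omega$ containing the identity. Let $\lambda\geq1$ and $\theta>0$. Suppose that for each $\phi\in\mathcal S$ we are given an affine map $A_\phi:X\to X$ such that $\|\phi(y)-A_\phi y\|\leq\theta$ on $\Omega$, and
\[ \lambda^{-1}\|y-y'\|\leq\|A_\phi y-A_\phi y'\|\leq\lambda\|y-y'\|\qquad(y,y'\in X). \]
Then there is a point $v$ in the closed convex hull of $\Omega$ such that $\|A_\phi v-v\|\leq7\lambda^2\theta$ for all $\phi\in\mathcal S$.
\end{lemma}

\begin{proof}
The semigroup acts by continuous maps on the compact space $\beta\Omega$ of ultrafilters on the set $\Omega$. Let $\pi:\beta\Omega\to X$ send an ultrafilter to its weak limit. This map is continuous for the weak topology. The norm is weakly lower semicontinuous, so
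\[ \|\pi(\phi z)-A_\phi\pi(z)\|\leq\theta\qquad(z\in\beta\Omega,\ \phi\in\mathcal S). \]

Restrict the action to a minimal nonempty closed invariant set $\Sigma\subseteq\beta\Omega$. Countably many closed balls of diameter $\theta$ cover $X$, and their preimages under $\pi$ are closed. By Baire's theorem there is a nonempty open $O\subseteq\Sigma$ with $\operatorname{diam}\pi(O)\leq\theta$. It follows that
\[ \operatorname{diam}\pi(\phi^{-1}O)\leq3\lambda\theta\qquad(\phi\in\mathcal S). \]
By minimality, the open sets $\phi^{-1}O$ cover $\Sigma$. Choose a covering $O_1,\dots,O_n$ by such sets with $n$ as small as possible. Pick $z_i\in O_i$, and let $v=\frac1n\sum_i\pi(z_i)$.

Let $\psi\in\mathcal S$. The sets $\psi^{-1}O_j$ form another covering by sets of the same kind. A union of $k$ of the $O_i$ must meet at least $k$ of the $\psi^{-1}O_j$, since otherwise exchanging them would give a smaller covering. By Hall's marriage theorem, there are a permutation $\sigma$ and points $z_i'\in O_i$ with $\psi z_i'\in O_{\sigma(i)}$. Passing through $A_\psi\pi(z_i')$ and $\pi(\psi z_i')$, we get
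\[ \|A_\psi\pi(z_i)-\pi(z_{\sigma(i)})\|\leq3\lambda^2\theta+\theta+3\lambda\theta\leq7\lambda^2\theta. \]
Averaging over $i$ gives the lemma.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{proofA}

We first note that weak continuity is a local question.

\begin{lemma}\label{local}
Let $\D^r_c(M)$ act by homeomorphisms on a first countable space $N$. Suppose that for all $x\in M$ and $p\in N$ there is a compact neighborhood $Q$ of $x$ such that $\D^r_Q(M)\times N\to N$ is continuous at $(\Id,p)$. Then the action is weakly continuous.
\end{lemma}

\begin{proof}
Each element acts by a homeomorphism, so it suffices to show that $f_np_n\to p$ whenever $f_n\to\Id$ in $\D^r_K(M)$ and $p_n\to p$. Cover $K$ by the interiors of finitely many sets $Q_1,\dots,Q_k$ given by the hypothesis for this $p$. By fragmentation \cite[Chapter 2]{Ba}, for large $n$ we have $f_n=f_{n,1}\cdots f_{n,k}$, with $f_{n,i}\to\Id$ in $\D^r_{Q_i}(M)$. Apply the hypothesis $k$ times.
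\end{proof}

Now let $\D^r_c(M)$ act as in Theorem \ref{A}, and let $X$ be the model space of $N$. Fix $x\in M$, a point $p\in N$, and a chart $\chi$ with $\chi(p)=0$. Coordinates on $M$ centered at $x$ give an action of $G$ on $N$. Apply Lemma \ref{control}, and rescale the coordinates so that the new cube $[-3,3]^m$ lies in the slab it provides. We may then assume that all elements of a symmetric open neighborhood $V$ of $\Id$ in $G$ are $(C,\epsilon,\rho)$-controlled, where
\[ \epsilon=\frac{1}{100C^3}. \]

Extend $\chi$ by $0$ outside its domain, and give $N$ the separable pseudometric $d(z,z')=\|\chi(z)-\chi(z')\|$. Let $Y=B_{\rho/(2C)}$. Then $Vp\subseteq Y$ and $VY\subseteq B_\rho$, so the action is $(V,C)$-Lipschitz on $Y$. It remains to verify $(*)$.

\begin{lemma}\label{half}
Let $P\leq G$ be closed, let $q\in Y$, and put $\gamma=\omega(P,q)$. If $B(q,2C\gamma)\subseteq Y$, then there is $v\in B(q,\gamma)$ with $\omega(P,v)\leq\gamma/2$.
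\end{lemma}

\begin{proof}
We may assume $\gamma>0$. With $W$ running over the neighborhoods of $\Id$, let
\[ Y_*=\Bigl\{y\in Y:\ \inf_W\sup_{f\in P\cap W}\|fy-q\|\leq2C\gamma\Bigr\}. \]
This set contains $B(q,\gamma)$. Let $\mathcal S$ be the set of maps $\phi:Y_*\to X$ that are pointwise limits, in norm, of sequences $f_n\in P$ with $f_n\to\Id$ in $G$.

Let $y\in Y_*$ and $\phi=\lim f_n$. Then $\phi(y)\in B(q,2C\gamma)\subseteq Y$, and $g\phi(y)=\lim gf_ny$ for $g\in V$. It follows that $\phi(y)\in Y_*$. By the uniform Lipschitz bound, $\mathcal S$ is therefore a semigroup of self-maps of $Y_*$. It preserves the set $\Omega=\mathcal Sq\subseteq B(q,\gamma)$.

\medskip
\textbf{An almost fixed point of $\mathcal S$.} For $\phi=\lim f_n$, let $L$ be a cluster point of $Df_n(0)$ in the weak operator topology. It exists because $X$ is reflexive, and $\|L\|\leq C$. Put $A_\phi y=\phi(q)+L(y-q)$. The mean value inequality for $f_n$ gives, in the limit,
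\[ \|\phi(y)-A_\phi y\|\leq\epsilon\|y-q\|\qquad(y\in B(q,\gamma)). \]
The maps $f_n^{-1}$ are $C$-Lipschitz on $B_\rho$ for large $n$, so $\|\phi(y)-\phi(q)\|\geq\|y-q\|/C$. Hence $L$ is bounded below by $1/C-\epsilon\geq1/(2C)$. Lemma \ref{RN}, with $\lambda=2C$ and $\theta=\epsilon\gamma$, gives $v\in B(q,\gamma)$ such that
\[ \|\phi(v)-v\|\leq(28C^2+1)\epsilon\gamma\leq\gamma/2\qquad(\phi\in\mathcal S). \]

\medskip
\textbf{From $\mathcal S$ back to $P$.} Fix $\eta>0$ and a dense sequence $y_1=v,y_2,\dots$ in $Y_*$. Let $H_n$ be the set of elements of $P\cap V$ that move $y_1,\dots,y_n$ by less than $2^{-n}\eta$. By Lemma \ref{dense}, $H_n$ is dense in a symmetric open neighborhood $U_n\subseteq P\cap V$ of $\Id$ in $P$. We may assume that the $U_n$ shrink to $\Id$.

Let $f_1\in U_1$. Given $f_n\in U_n$, choose $g_n\in H_n$ so close to $f_n^{-1}$ that $f_{n+1}=f_ng_n$ lies in $U_{n+1}$. Then $f_n\to\Id$, and
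\[ \|f_{n+1}y_j-f_ny_j\|\leq C2^{-n}\eta\qquad(j\leq n). \]
So the $f_n$ converge pointwise on $Y_*$ to some $\phi\in\mathcal S$, and $\|\phi(v)-f_1v\|\leq C\eta$. Thus every element of $U_1$ moves $v$ by at most $\gamma/2+C\eta$. Since $\eta$ is arbitrary, $\omega(P,v)\leq\gamma/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $P\leq G$ be closed, let $q\in Vp$, and put $\gamma=\omega(P,q)$. Every element of $V$ moves $p$ by at most $\epsilon\rho$. So $\|q\|\leq\epsilon\rho$, and $\gamma\leq3C\epsilon\rho$ by \eqref{e3}.

Starting from $v_0=q$, Lemma \ref{half} gives points $v_j$ with
\[ \omega(P,v_j)\leq2^{-j}\gamma,\qquad\|v_{j+1}-v_j\|\leq2^{-j}\gamma. \]
Its hypothesis holds at each step, because
\[ \|v_j\|+2C\gamma\leq\epsilon\rho+4C\gamma\leq13C^2\epsilon\rho\leq\rho/(2C). \]
The limit $w$ of the $v_j$ lies in $Y$ and satisfies $\|w-q\|\leq2\gamma$. By \eqref{e3}, $\omega(P,w)=0$. So $(*)$ holds with $D=2$.

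Lemma \ref{core} now gives $fp\to p$ as $f\to\Id$ in $G([-1,1])=G_{[-1,1]^m}$. By the Lipschitz bound, the action of this group is jointly continuous at $(\Id,p)$. Lemma \ref{local} completes the proof.
\end{proof}

\section{Affine and isometric actions}\label{proofBC}

When the Lipschitz bound is global, $(*)$ follows from exact fixed point theorems. Let $G$ act on a complete separable metric space $Z$, and suppose the action is $(V,C)$-Lipschitz on $Z$.

For a closed subgroup $P\leq G$, let $\Lambda_P$ be the set of bijections $\phi$ of $Z$ for which there is a sequence $f_n\to\Id$ in $P$ with $f_n\to\phi$ and $f_n^{-1}\to\phi^{-1}$ pointwise on $Z$. This is a group of $C$-Lipschitz maps, and
\begin{equation}\label{e9}
d(\phi q,q)\leq\omega(P,q)\qquad(\phi\in\Lambda_P,\ q\in Z).
\end{equation}
It is a version of the characteristic group of a homomorphism (see \cite{RS}), and the next lemma is the usual closed graph argument.

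\begin{lemma}\label{graph}
If $\Lambda_P$ fixes $w$, then $\omega(P,w)=0$.
\end{lemma}

\begin{proof}
Let $z_1=w,z_2,\dots$ be dense in $Z$. Let $\Gamma$ be the closure, in the Polish space $(P\cap V)\times Z^{\mathbb N}\times Z^{\mathbb N}$, of the set of triples $(f,(fz_i)_i,(f^{-1}z_i)_i)$.

Suppose the triples of a sequence $f_n$ converge to a point of $\Gamma$ with first coordinate $f$. By the Lipschitz bound, $f_n$ and $f_n^{-1}$ converge pointwise to mutually inverse maps $\psi$ and $\psi^{-1}$. Then $f^{-1}\psi\in\Lambda_P$, so $\psi w=fw$.

Consequently, for every open $O\subseteq Z$, the set $R_O=\{f\in P\cap V:fw\in O\}$ is the projection of an open subset of $\Gamma$, and so is analytic. Given $\eta>0$, some $R_O$ with $\operatorname{diam}O<\eta$ is nonmeager in $P$. Then $R_O^{-1}R_O$ is a neighborhood of $\Id$ in $P$, and by \eqref{e1} it moves $w$ by at most $C\eta$.
\end{proof}

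\begin{proof}[Proof of Theorem \ref{C}]
Use coordinates around any point of $M$, and take $Y=Z$, $V=G$ and $C=1$. If $\omega(P,q)$ is finite, then by \eqref{e9} the group $\Lambda_P$ fixes a point within $D\,\omega(P,q)$ of $q$. Lemma \ref{graph} gives $(*)$. Lemmas \ref{core} and \ref{local} then give weak continuity.

It remains to check the examples. In a complete CAT(0) space, a bounded orbit has a unique circumcenter \cite[Proposition II.2.7]{BH}. In the predual of a von Neumann algebra, and in particular in an $L^1$ space, we use \cite[Theorem A]{BGM}. It states that the isometries preserving a nonempty bounded set $A$ have a common fixed point that minimizes $v\mapsto\sup_{a\in A}\|v-a\|$. In both cases the hypothesis holds with $D=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Passing to $X\oplus\R$, we may assume that the action is linear. Take coordinates around any point of $M$. Apply Lemma \ref{control} with $N=X$ and $p=0$, and rescale. We may then assume that all elements of a symmetric open neighborhood $V$ of $\Id$ in $G$ have operator norm at most $C$.

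Let $G$ act on $X^*$ by $f\xi=\xi\circ f^{-1}$, and form the groups $\Lambda_P$ for the action on the separable space $X\oplus X^*$. Each of their elements has the form $L\oplus(L^{-1})^*$. So $\Lambda_P$ acts on $X^*$ as a uniformly bounded group of weak$^*$ continuous operators.

We use the theorem of Namioka and Phelps \cite[p.~745]{NP}; see also \cite{GM}. It states that, if $X$ is Asplund, a norm-distal semigroup of weak$^*$ continuous affine self-maps of a nonempty weak$^*$ compact convex subset of $X^*$ has a fixed point. A space with separable dual is Asplund, and a uniformly bounded group of operators is norm-distal. So for $\xi\in X^*$, the group $\Lambda_P$ fixes a point $\zeta$ of the weak$^*$ closed convex hull of $\Lambda_P\xi$. By \eqref{e9} we have $\|\zeta-\xi\|\leq\omega(P,\xi)$, and by Lemma \ref{graph} we have $\omega(P,\zeta)=0$.

Thus Lemma \ref{core} applies at every point of $X^*$. It follows that, for every $v\in X$, we have $fv\to v$ in the weak topology as $f\to\Id$ in $G([-1,1])$.

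Given $\eta>0$, the elements moving $v$ by less than $\eta$ are dense in a neighborhood $U$ of $\Id$ in $G([-1,1])$, by Lemma \ref{dense}. For $f\in U$, take such elements $g_n\to f$. Then $g_nv=f(f^{-1}g_n)v$ tends weakly to $fv$, so $\|fv-v\|\leq\eta$. Hence $fv\to v$ in norm as $f\to\Id$. The bound on $V$ and Lemma \ref{local} finish the proof.
\end{proof}

\section{Questions and remarks}\label{remarks}

\subsection{Countability}

Second countability cannot be dropped from Theorem \ref{A}. Let $\D^r_c(M)$ act on the Hilbert space $\ell^2(M)$, formed with the counting measure. Every diffeomorphism that moves $x$ moves the basis vector $\delta_x$ by $\sqrt2$, so this action is not weakly continuous.

\subsection{Arbitrary targets}

The strongest statement one could hope for is the following, and we have neither proved nor disproved it; compare \cite{CM2}.

\begin{question}
For a closed manifold $M$, is every homomorphism from $\D^\infty_c(M)$ to a Polish group continuous?
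\end{question}

Every Polish group embeds in the linear isometry group of a separable Banach space. So removing reflexivity from Theorem \ref{A}, even for linear isometric actions, would give a positive answer.

Everything in Section \ref{main} applies to the action of $G$ on a Polish group with a left invariant metric, except that $(*)$ is not known there. That hypothesis is used once, to prove \eqref{e5}. Without it, the proof of Lemma \ref{diag} only bounds $\omega(G(A),q)$ by a constant times $|S|\,\omega(\Delta,q)$. A bound independent of the number $|S|$ of slabs would settle the question.

\end{document}
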